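\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\acc}{\mathsf{a}}
\newcommand{\tr}{\operatorname{tr}}

\title{Holographic renormalization of massive gravity\\ beyond Gauss normal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known counterterms of holographic massive gravity rest on the assumption that the shift vector decays too fast to affect them. We remove this assumption. By eliminating the shift from the radial Hamilton-Jacobi equation, we obtain a recursion for the complete counterterms in any boundary dimension $d$. We prove that they render the action and the stress tensor finite on every asymptotically AdS solution. If the lowest mass term has degree $p$, new counterterms are required precisely when $d\geq p+2$. We give the complete counterterms explicitly for $d\leq4$ with arbitrary couplings, and for a family of models in every higher dimension. The integrated conformal anomaly is shown to be Weyl invariant, a property that the earlier three-dimensional expression lacks, and it can be nonzero in every odd dimension. As a check, we renormalize the vector perturbations of black branes in the cases that were left open.
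\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence, the generating functional of a strongly coupled field theory is computed from the on-shell action of a gravity theory \cite{GKP,Witten}. This action diverges at the AdS boundary. Holographic renormalization supplies the local counterterms that make it finite and, along with them, the conformal anomaly.

The counterterms can be found in several ways. The standard approach solves the field equations in a Fefferman-Graham expansion \cite{HS,dHSS}. The Hamiltonian approaches solve the radial Hamiltonian constraint \cite{dBVV,MM,PS}. Elvang and Hadjiantonis \cite{EH} kept the explicit radial derivative in the Hamilton-Jacobi (HJ) equation, which puts power and logarithmic divergences on the same footing. Chen, Wu and Peng \cite{CWP} showed that their method uses only the counterterm part of the HJ (CPHJ) equation. Ma and Wu \cite{MW} then arranged this equation so that it generates its own ansatz.

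Our subject is de Rham-Gabadadze-Tolley massive gravity \cite{dRGT} with a degenerate reference metric, a widely used model of momentum relaxation \cite{Vegh,Davison,BT}. Its mass terms $\alpha_ne_n$ break the spatial diffeomorphisms, so the shift vector cannot be gauged away. Previous treatments avoid this difficulty by assumption. Cao and Peng \cite{CP} derived counterterms for $d=3$ in Gauss normal coordinates (GNC), with further conditions on the mass terms. Ref.~\cite{CWP} dropped those conditions, reached $d=4$, and found a logarithmic divergence in $d=3$. It still assumed that the shift decays fast enough to be ignored, and ref.~\cite{MW} makes the same assumption. The authors of \cite{CWP} verified the cancellation for vector perturbations when $\alpha_{d-1}$ is the only coupling, and reported that their counterterms are insufficient in general for $d=3,4$. To our knowledge, the complete counterterms are therefore unknown even for the original model of \cite{Vegh}.

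The first aim of this paper is to solve this problem in all dimensions and for any rank of the reference metric. We require only that the shift be bounded, and its decay is then derived from the field equations. Its leading coefficient is a local function $A^i$ of the boundary metric, which generates the missing counterterms. For $d=3$ the missing term is
\begin{equation}
-\frac{\alpha_1r}{16\kappa^2}\int d^3x\sqrt\gamma\;\tau_i\,(X^{-1})^{ij}\,\tau_j,
\qquad \tau_i=\nabla^j\big([X]\gamma_{ij}-X_{ij}\big),
\label{intro}
\end{equation}
where $X=\sqrt{\gamma^{-1}f}$ is inverted on its image. Since it contains $X^{-1}$, it lies outside the polynomial ansatz of \cite{CWP}.

The second aim concerns the anomaly. The integral of the three-dimensional logarithmic term of \cite{CWP} is not Weyl invariant, so that term cannot be the full anomaly. We will prove that including the shift makes the integrated anomaly Weyl invariant in every dimension. We will also show that an anomaly in odd dimensions survives this correction.

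The paper is organized as follows. Section 2 constructs the CPHJ equation with the shift and proves the finiteness and the Ward identities. Section 3 solves the equation explicitly and tests the result on black branes. Section 4 concludes. The two appendices contain the longer variations and the algebraic identities.

\section{Hamilton-Jacobi equation with shift vector}

\subsection{Hamilton-Jacobi formalism}

We work in Euclidean signature with unit AdS radius, and take the boundary $\Sigma$ to be closed, of dimension $d\geq2$. The action is
\begin{equation}
S=-\frac1{2\kappa^2}\int d^{d+1}x\sqrt g\,\big(R[g]+d(d-1)+V\big)-\frac1{\kappa^2}\int_\Sigma d^dx\sqrt\gamma\,K,
\qquad V=\sum_{n=1}^q\alpha_ne_n .
\end{equation}
Here $e_n$ is $n!$ times the $n$th elementary symmetric polynomial in the eigenvalues of $\sqrt{g^{-1}f}$. The reference metric has rank $q\leq d$,
\begin{equation}
f=f_{ab}(x^c)\,dx^adx^b,\qquad a,b,c=1,\dots,q,
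\end{equation}
where the $x^a$ are $q$ of the boundary coordinates $x^i$ and $f_{ab}$ is positive definite. The usual model has $q=d-1$. Boundary vectors in the kernel of $f$ will be called vertical. We put $\alpha_n=0$ for $n>q$ and define
\begin{equation}
p=\min\{n:\alpha_n\neq0\}.
\end{equation}
We assume $p\leq d-1$, which is automatic when $q\leq d-1$.

The potential depends only on the block $g^{ab}$ of the inverse metric. We write
\begin{equation}
M_{ab}=\frac{\partial V}{\partial g^{ab}}=\sum_{n\geq p}M_{(n)ab}.
\end{equation}
Let $\lambda_a>0$ be the nonzero eigenvalues of $\sqrt{g^{-1}f}$. In an orthonormal eigenbasis, $M_{(n)}$ is diagonal with entries $\frac12\alpha_n\lambda_a\,\partial e_n/\partial\lambda_a$. Hence \emph{$M_{(p)}$ is a definite matrix for every metric}.

A change of the radial coordinate at fixed $x^i$ preserves $f$. We use it to set the lapse to one, and keep the shift:
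\begin{equation}
ds^2=dr^2+\gamma_{ij}(dx^i+N^idr)(dx^j+N^jdr),\qquad g^{ab}=\gamma^{ab}+N^aN^b .
\end{equation}
We denote $V$ and $M$ evaluated on this metric by $V(N)$ and $M(N)$. The extrinsic curvature and the momentum are
\begin{equation}
K_{ij}=\tfrac12\dot\gamma_{ij}-\nabla_{(i}N_{j)},\qquad
\pi^{ij}=\frac{\sqrt\gamma}{2\kappa^2}P^{ij},\qquad P^{ij}=K^{ij}-K\gamma^{ij}.
\end{equation}
For symmetric tensors and vectors we abbreviate
\begin{equation}
Y\cdot Z=Y_{ij}Z^{ij},\qquad
\langle Y,Z\rangle=Y\cdot Z-\frac{\tr Y\,\tr Z}{d-1},\qquad
Y(A,A)=Y_{ij}A^iA^j .
\end{equation}
The Lagrangian is $-\frac1{2\kappa^2}\int\sqrt\gamma\,[R+K^2-K_{ij}K^{ij}+d(d-1)+V(N)]$, and its Legendre transform is
\begin{equation}
H=\frac1{2\kappa^2}\int_\Sigma\sqrt\gamma\,\cH,\qquad
\cH=\langle P,P\rangle+R+d(d-1)+V(N)-2N^iJ_i,
\label{H}
\end{equation}
with $J_i=\nabla^jP_{ij}$. The vertical components of the shift are Lagrange multipliers, which set the vertical components of $J_i$ to zero. The other components obey an algebraic equation,
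\begin{equation}
M_{ab}(N)\,N^b=J_a .
\label{shift}
\end{equation}
When these equations hold, the lapse equation is $\cH=0$. Setting $N^a=0$ would force $J_a=0$, which is an additional restriction on the solution.

\subsection{Descent equations}

We write the counterterm action and its momentum as
\begin{equation}
S_{\rm ct}=-\frac1{\kappa^2}\int_\Sigma\sqrt\gamma\,U(\gamma,f,r),\qquad
\cP^{ij}=\frac2{\sqrt\gamma}\frac{\delta}{\delta\gamma_{ij}}\int_\Sigma\sqrt\gamma\,U,\qquad
\cJ_i=\nabla^j\cP_{ij}.
\end{equation}
A local tensor has \emph{weight} $k$ if its orthonormal components scale as $e^{-k\sigma}$ under $\gamma\to e^{2\sigma}\gamma$, with $\sigma$ constant and $f$ fixed. Thus $X=\sqrt{\gamma^{-1}f}$ and $\nabla$ have weight one, and the curvature has weight two. We expand $U=U_{(0)}+\dots+U_{(d)}$ by weight. From now on $e_n$ means $e_n(X)$, and $\doteq$ denotes equality up to total derivatives.

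Two properties of $\cJ$ allow us to eliminate the shift. First, every vertical vector field $\xi$ preserves $f$. Covariance of $U$ then gives $\int\sqrt\gamma\,\xi^i\cJ_i=0$, so the vertical constraint holds identically. Second, for $k<p$ we take $U_{(k)}$ to be the counterterm of Einstein gravity. Its momentum is conserved, so $\cJ$ starts at weight $p+1$.

The matrix $M$ starts at weight $p$, and its leading part is invertible. By the implicit function theorem, at large $r$ the equation
\begin{equation}
M_{ab}(\cN)\,\cN^b=\cJ_a
\label{Nloc}
\end{equation}
has a unique small solution, with an expansion $\cN=\cN_{(1)}+\cN_{(2)}+\cdots$. The term $\cN_{(m)}$ is local and involves only $\cJ_{(j)}$ with $j\leq p+m$. We fix the vertical part by taking $\cN^i$ in the image of $X$, and define
\begin{equation}
A=-\cN_{(1)}=-M_{(p)}^{-1}\cJ_{(p+1)} .
\label{Adef}
\end{equation}
Here and below, $M_{(n)}$ without an argument is evaluated at $N=0$.

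Inserting $\cP$ and $\cN$ into eq.~(\ref{H}) gives the CPHJ equation, to be imposed through weight $d$:
\begin{gather}
\langle\cP,\cP\rangle+R+d(d-1)+\sum_n\alpha_ne_n+\cF+2\frac{\partial U}{\partial r}\doteq0,
\label{CPHJ}\\
\cF=V(\cN)-V(0)-2\cN^i\cJ_i .
\end{gather}
Without $\cF$, this is the equation solved in \cite{CWP}. The new term starts at weight $p+2$. Using $V(N)=V(0)+M(0)(N,N)+\cO(N^4)$, we find
\begin{equation}
\cF_{(p+2)}=-M_{(p)}(A,A),\qquad
\cF_{(p+3)}=M_{(p+1)}(A,A)+2A^i\cJ_{(p+2)i}.
\label{F}
\end{equation}
The terms with $\cN_{(2)}$ cancel by eq.~(\ref{Adef}). In general $\cF_{(k)}$ involves only $\cJ_{(j)}$ with $j\leq k-1$, and hence only $U_{(j)}$ with $j\leq k-2$.

At weight zero, the AdS solution is $U_{(0)}=-(d-1)$, so that $\langle\cP_{(0)},Y\rangle=\tr Y$. A constant rescaling of $\gamma$ shows that $\tr\cP_{(k)}\doteq(d-k)U_{(k)}$, an identity used in \cite{CWP,MW}. The weight $k$ part of eq.~(\ref{CPHJ}) becomes
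\begin{gather}
2(d-k)U_{(k)}+2\frac{\partial U_{(k)}}{\partial r}+Q_k\doteq0,\\
Q_k=\sum_{m=1}^{k-1}\langle\cP_{(m)},\cP_{(k-m)}\rangle+\delta_{k2}R+\alpha_ke_k+\cF_{(k)} .
\label{Q}
\end{gather}
Since $Q_k$ depends only on lower orders, the recursion closes. Its solution is
\begin{equation}
S_{\rm ct}=\frac1{\kappa^2}\int_\Sigma\sqrt\gamma\left[d-1+\sum_{k=1}^{d-1}\frac{Q_k}{2(d-k)}+\frac r2\,Q_d\right].
\label{Sct}
\end{equation}
For $k<p$ it reproduces the Einstein counterterms, consistently with the choice made above.

\subsection{Decomposition of the on-shell action}

We now show that eq.~(\ref{Sct}) removes all divergences. Order symbols for tensors will refer to orthonormal components unless stated otherwise. They are understood to hold uniformly on $\Sigma$, together with all $x$-derivatives. We call a solution asymptotically AdS if, for some $\epsilon>0$ and in the same uniform sense,
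\begin{equation}
e^{-2r}\gamma_{ij}\to\bar\gamma_{ij},\qquad
K^i{}_j-\delta^i_j=\cO(e^{-\epsilon r}),\qquad N=\cO(1),
\label{AC}
\end{equation}
with $\bar\gamma$ nondegenerate. The last condition says only that $e^{-2r}g$ has bounded components in the coordinates $(e^{-r},x^i)$. Define
\begin{equation}
\Delta^{ij}=P^{ij}-\cP^{ij},\qquad \nu^i=N^i-\cN^i .
\end{equation}
Our main statement is the following. \emph{On every solution obeying (\ref{AC}), the limits}
\begin{equation}
S_{\rm ren}=\lim_{r\to\infty}(S+S_{\rm ct}),\qquad
t^{ij}=\frac1{\kappa^2}\lim_{r\to\infty}e^{(d+2)r}\Delta^{ij}
\label{limits}
\end{equation}
\emph{exist, and the coordinate components of the shift behave as}
\begin{equation}
N^a=-e^{-2r}A^a[\bar\gamma]+o(e^{-2r}).
\label{falloff}
\end{equation}
The tensor $t^{ij}$, given here in coordinate components, is the renormalized Brown-York stress tensor.

For the proof we set $2\kappa^2=1$ and $\varpi^{ij}=\sqrt\gamma\,\Delta^{ij}$. Adding $S_{\rm ct}$ to the action is a canonical transformation \cite{Pap}. It gives
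\begin{equation}
\frac{d}{dr}(S+S_{\rm ct})=\int_\Sigma\varpi^{ij}\dot\gamma_{ij}-H',
\label{Lprime}
\end{equation}
where $H'=H-\partial S_{\rm ct}/\partial r$. Expanding eq.~(\ref{H}) about $(\cP,\cN)$, we have exactly
\begin{align}
H'&=\cR+\int_\Sigma\sqrt\gamma\,\Big[2\langle\cP,\Delta\rangle+\langle\Delta,\Delta\rangle-2N^i\nabla^j\Delta_{ij}+\cV\Big],
\label{Hprime}\\
\cV&=V(\cN+\nu)-V(\cN)-2\nu^a\cJ_a .
\end{align}
The functional $\cR[\gamma,r]$ is the integral of $\sqrt\gamma$ times the left side of eq.~(\ref{CPHJ}). By construction it starts at weight $d+1$, where it is at most linear in $r$. Hence $\cR=\cO(re^{-r})$. By eq.~(\ref{Nloc}), $\cV$ vanishes to second order at $\nu^a=0$ for every $\gamma$. For bounded $\nu$ this gives $\cV=\cO(e^{-pr}|\nu^a|^2)$.

We may take $\epsilon$ to be irrational and less than one. Suppose that
\begin{equation}
\Delta=\cO(e^{-sr}),\qquad s\geq\epsilon .
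\label{hyp}
\end{equation}
This holds for $s=\epsilon$ by eq.~(\ref{AC}), because $\cP-\cP_{(0)}=\cO(e^{-r})$. We proceed in three steps.

\begin{itemize}
\item \emph{The shift.} Equation (\ref{shift}) reads
\begin{equation}
M_{ab}(N)N^b=\cJ_a+\nabla^j\Delta_{aj}=\cO(e^{-(p+1)r})+\cO(e^{-(s+1)r}).
\label{shift2}
\end{equation}
Since $N$ is bounded and $M_{(p)}(N)$ is definite, $e^{pr}M(N)$ has a uniformly bounded inverse at large $r$. If $s+1>p$, it follows that $N^a\to0$. Near zero, the map $N\mapsto e^{pr}M(N)N$ is uniformly invertible. Comparing with eq.~(\ref{Nloc}), we obtain
\begin{equation}
\nu^a=\cO(e^{-(s+1-p)r}).
\label{nu}
\end{equation}
If $s+1\leq p$, we use only $\nu=\cO(1)$. In both cases $\cV=\cO(e^{-(s+1)r})$.

\item \emph{The momentum.} Hamilton's equation is $\dot\varpi=-\delta H'/\delta\gamma$, at fixed $\varpi$ and $\nu$. The $\cP_{(0)}$ term in $H'$ equals $2\int\gamma_{ij}\varpi^{ij}$ and contributes $-2\varpi$. The other terms in the bracket of eq.~(\ref{Hprime}) are $\cO(e^{-(s+1)r})$ or $\cO(e^{-2sr})$. These terms and $\cR$ depend smoothly on $e^{-2r}\gamma$ and its $x$-derivatives, which are bounded. Varying $e^{-2r}\gamma$ therefore does not change their order. In coordinate components,
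\begin{equation}
\partial_r\big(e^{2r}\varpi^{ij}\big)=\cO(e^{(d-s-\epsilon)r})+\cO(re^{-r}).
\label{boot}
\end{equation}
Now $e^{2r}\varpi^{ij}$ has the size of $e^{dr}\Delta$. If $s+\epsilon<d$, integration improves (\ref{hyp}) from $s$ to $s+\epsilon$. Since $\epsilon$ is irrational, $s+\epsilon=d$ never occurs, and after finitely many steps $s+\epsilon>d$. The right side of eq.~(\ref{boot}) is then integrable, so $t^{ij}$ exists. We may now put $s=d$:
\begin{equation}
\Delta=\cO(e^{-dr}),\qquad \nu^a=\cO(e^{-(d+1-p)r}).
\label{final}
\end{equation}
As $d+1-p\geq2$, the leading shift is $\cN_{(1)}=-A$. This proves eq.~(\ref{falloff}).

\item \emph{The action.} Substitute $\dot\gamma=\delta H'/\delta\varpi$ into eq.~(\ref{Lprime}). The terms linear in $\varpi$ cancel, leaving
\begin{align}
\frac{d}{dr}(S+S_{\rm ct})&=\int_\Sigma\sqrt\gamma\,\big[\langle\Delta,\Delta\rangle-\cV\big]-\cR\nonumber\\
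&=\cO(e^{-dr})+\cO(e^{-(d+2-p)r})+\cO(re^{-r}).
\end{align}
This is integrable, so $S_{\rm ren}$ exists.
\end{itemize}

The statement also determines when the shift may be ignored. Let $S_{\rm ct}^{\rm GNC}$ be the solution of the recursion without $\cF$. If $p=d-1$, then $\cF$ starts at weight $d+1$, and $S^{\rm GNC}_{\rm ct}$ is complete for all solutions. If $p\leq d-2$, the two recursions first differ by the sign-definite term $\cF_{(p+2)}$. Therefore
\begin{equation}
S+S_{\rm ct}^{\rm GNC}\simeq\frac1{2\kappa^2}\int_\Sigma\sqrt{\bar\gamma}\,M_{(p)}(A,A)\Big|_{\bar\gamma}\times
\begin{cases}
r,&d=p+2,\\[2pt]
\dfrac{e^{(d-p-2)r}}{d-p-2},&d>p+2,
\end{cases}
\label{GNCdiv}
\end{equation}
on every solution for which $A[\bar\gamma]$ is not identically zero. Exact solutions of this kind are given in Section 3.4. The three cases in which ref.~\cite{CWP} found finite vector perturbations are exactly those with $p=d-1$ and $d=2,3,4$.

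\subsection{Ward identities}

We next prove that \emph{$\int\sqrt\gamma\,Q_d$ is invariant under local Weyl transformations of $\gamma$ at fixed $f$}. This is the condition that Wess-Zumino consistency imposes on an integrated anomaly \cite{BPB}. We will also obtain
\begin{equation}
t^i{}_i=-\frac1{2\kappa^2}Q_d[\bar\gamma],\qquad
\bar\nabla^jt_{ij}=\frac1{\kappa^2}M_{(p)ia}[\bar\gamma]\lim_{r\to\infty}e^{(d+2-p)r}\nu^a,
\label{Ward}
\end{equation}
in coordinate components, where $Q_d$ is the density (\ref{Q}) with its total derivatives retained.

The proof uses the radial diffeomorphisms, which are unbroken. At unit lapse, the vector field $\xi\partial_r$ changes the lapse by $\dot\xi-N^i\partial_i\xi$ and changes $\gamma_{ij}$ by $\xi\dot\gamma_{ij}+2N_{(i}\partial_{j)}\xi$. Let $E^{ij}=\delta S/\delta\gamma_{ij}$, again with $2\kappa^2=1$. Wherever the shift equations and their first radial derivatives hold, the Noether identity reads
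\begin{equation}
\partial_r(\sqrt\gamma\,\cH)-\partial_i(\sqrt\gamma\,N^i\cH)=-\dot\gamma_{ij}E^{ij}+2\partial_j(N_iE^{ij}).
\label{Noether}
\end{equation}

Take an arbitrary metric $\bar\gamma$ and set $\gamma=e^{2r}\bar\gamma$ on one slice. Put $N=\cN$, and choose $\dot\gamma$ and $\ddot\gamma$ on this slice according to the flow
\begin{equation}
\dot\gamma_{ij}=2\cP_{ij}-\frac{2\tr\cP}{d-1}\gamma_{ij}+2\nabla_{(i}\cN_{j)}=2\gamma_{ij}+\text{higher weights}.
\end{equation}
Only these two derivatives are needed, so the flow does not have to be solved. On the slice we have $\Delta=\dot\Delta=0$. Thus eq.~(\ref{Noether}) applies, and eq.~(\ref{Hprime}) gives $E^{ij}=-\delta\cR/\delta\gamma_{ij}$. The right side of eq.~(\ref{Noether}) is then $\sqrt\gamma$ times terms of weight greater than $d$.

On the left side, $\cH$ becomes a local expression with components
\begin{equation}
\cH_{(0)}=0,\qquad \cH_{(k)}=2\tr\cP_{(k)}+Q_k\quad(1\leq k\leq d).
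\end{equation}
If all components below weight $k\leq d$ vanish, the weight $k$ part of eq.~(\ref{Noether}) is
\begin{equation}
(d-k)\cH_{(k)}+\frac{\partial\cH_{(k)}}{\partial r}=0 .
\end{equation}
For $k<d$ there is no explicit $r$, so $\cH_{(k)}=0$ pointwise by induction. For $k=d$ we learn that $\cH_{(d)}$ has no explicit $r$. Since $U_{(d)}=-rQ_d/2$, this means
\begin{equation}
\gamma_{ij}\frac{\delta}{\delta\gamma_{ij}}\int_\Sigma\sqrt\gamma\,Q_d=0,
\end{equation}
which is the claimed invariance. It also follows that $\cH_{(d)}=Q_d$.

Now return to an actual solution. With eq.~(\ref{final}), the constraint $\cH=0$ becomes $Q_d+2\tr\Delta=o(e^{-dr})$. This is the first identity in (\ref{Ward}). The second follows by subtracting eq.~(\ref{Nloc}) from eq.~(\ref{shift2}) and keeping the leading order. Its vertical components vanish, so energy is conserved in the usual model. Momentum relaxes through the nonlocal part $\nu$ of the shift. This explains why ref.~\cite{CP}, working in GNC, found a conserved stress tensor.

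Some ingredients above have precedents. Solving for the shift is a standard step in the proof that massive gravity has no Boulware-Deser ghost \cite{HRS,ZL}, and here it is applied to the radial evolution. In St\"uckelberg variables, $N^a$ is the normal derivative of the scalars, up to a sign. Noncanonical scalars have been renormalized for square-root Lagrangians in \cite{TW} and for nonlinear axion models in \cite{MW}. For $q=1$ the potential $e_1$ is such a square-root Lagrangian. For $q\geq2$ it contains a matrix square root and defines a different theory.

\section{Counterterms}

\subsection{Variation of the mass terms}

It is convenient to use the Newton tensors of $X$ \cite{Reilly}, normalized as
\begin{equation}
T_0=\gamma,\qquad T_n=e_n\gamma-nXT_{n-1},\qquad (\tau_n)_i=\nabla^j(T_n)_{ij}.
\end{equation}
As shown in Appendix B, the momentum of $\int\sqrt\gamma\,e_n$ is $T_n$, and $M_{(n)}=\frac n2\alpha_nXT_{n-1}$. The only part of $U_{(p)}$ that depends on $f$ is $-\alpha_pe_p/[2(d-p)]$. Thus $\cJ_{(p+1)}=-\alpha_p\tau_p/[2(d-p)]$, and eqs.~(\ref{Adef}) and (\ref{F}) give, in any dimension,
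\begin{equation}
A=\frac{(XT_{p-1})^{-1}\tau_p}{p(d-p)},\qquad
\cF_{(p+2)}=-\frac p2\,\alpha_p\,(XT_{p-1})(A,A).
\label{A}
\end{equation}
The inverse is taken on the image of $X$. Note that $A$ does not depend on the size of $\alpha_p$. The falloff (\ref{falloff}) therefore cannot be improved by making the graviton mass small.

We denote the Einstein, Schouten and Weyl tensors of $\gamma$ by $G_{ij}$, $\cS_{ij}$ and $W_{ijkl}$, and use the combinations
\begin{equation}
c_1=\frac{\alpha_1}{2(d-1)},\qquad c_2=\alpha_2-c_1^2,\qquad c_3=\alpha_3-\frac{c_1c_2}{d-2}.
\end{equation}
Two contractions will occur repeatedly:
\begin{equation}
\langle T_1,Y\rangle=-X\cdot Y,\qquad \langle G,Y\rangle=(d-2)\,\cS\cdot Y .
\label{contr}
\end{equation}

\subsection{Solution of the descent equations}

We evaluate eq.~(\ref{Q}) order by order, for arbitrary $d\geq k$.

\begin{itemize}
\item At weight 1, $Q_1=\alpha_1e_1$. Hence $U_{(1)}=-c_1e_1$ and $\cP_{(1)}=-c_1T_1$.

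\item At weight 2, we use $\langle T_1,T_1\rangle=-e_2$ to find
\begin{equation}
Q_2=R+c_2e_2,\qquad \cP_{(2)}=\frac1{d-2}\Big(G-\frac{c_2}2T_2\Big)\quad(d>2).
\end{equation}

\item At weight 3, the shift contributes if $\alpha_1\neq0$. Since $2\langle\cP_{(1)},\cP_{(2)}\rangle=2c_1X\cdot\cP_{(2)}$ and $X\cdot T_2=e_3$,
\begin{equation}
Q_3=c_3e_3+\frac{2c_1}{d-2}\,G\cdot X-(d-1)c_1X(A,A).
\label{Q3}
\end{equation}

\item At weight 4, we have $\cJ_{(3)}=-c_2\tau_2/[2(d-2)]$. Equation (\ref{F}) gives, for every $p$,
\begin{equation}
\cF_{(4)}=\alpha_2(XT_1)(A,A)-\frac{c_2}{d-2}A\cdot\tau_2 .
\end{equation}
The shift also enters through $2\langle\cP_{(1)},\cP_{(3)}\rangle$, which is computed in Appendix A. The sum is
\begin{align}
Q_4\doteq{}&\Big(\alpha_4-\frac{c_1c_3}{d-3}\Big)e_4+\langle\cP_{(2)},\cP_{(2)}\rangle-\frac{2c_1^2\,\cD}{(d-2)(d-3)}
+\Big(\frac{c_1^2}{d-3}-\frac{c_2}{d-2}\Big)A\cdot\tau_2\nonumber\\
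&+\alpha_2(XT_1)(A,A)-\frac{(d-1)c_1^2}{d-3}\,(e_1X+X^2)(A,A),
\label{Q4}
\end{align}
where, with $C_{kij}=\nabla_kX_{ij}-\nabla_iX_{kj}$,
\begin{equation}
\cD=\tfrac12C_{kij}C^{kij}-\tau_1\cdot\tau_1-R^{ikjl}X_{ij}X_{kl}-R_{ij}T_2^{ij}+\tfrac12Re_2 .
\label{D}
\end{equation}
\end{itemize}

For $q=d-1$, deleting the terms with $A$ from eqs.~(\ref{Q3}) and (\ref{Q4}) reproduces the results of \cite{CWP} after integration by parts. To list the complete counterterms, we introduce
\begin{equation}
I_n=\cS\cdot T_n+A\cdot\tau_n-n\,(XT_{n-1})(A,A),
\label{I}
\end{equation}
where $A$ is always the vector (\ref{A}) belonging to the lowest coupling.

\begin{itemize}
\item $d=2$. The shift does not contribute:
\begin{equation}
S_{\rm ct}=\frac1{\kappa^2}\int_\Sigma\sqrt\gamma\,\Big[1+\frac{\alpha_1}2e_1+\frac r2(R+c_2e_2)\Big].
\end{equation}

\item $d=3$.
\begin{gather}
S_{\rm ct}=\frac1{\kappa^2}\int_\Sigma\sqrt\gamma\,\Big[2+\frac{\alpha_1}4e_1+\frac12(R+c_2e_2)+\frac r2Q_3\Big],
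\label{ct3}\\
Q_3=c_3e_3+\frac{\alpha_1}2\big[G\cdot X-X(A,A)\big]=c_3e_3-\frac{\alpha_1}2I_1 .
\label{an3}
\end{gather}
For $\alpha_1\neq0$ we have $A=\frac12X^{-1}\tau_1$, and the new term is (\ref{intro}).

\item $d=4$.
\begin{align}
S_{\rm ct}=\frac1{\kappa^2}\int_\Sigma\sqrt\gamma\,\Big[&3+\frac{\alpha_1}6e_1+\frac14(R+c_2e_2)\nonumber\\
&+\frac{c_3}2e_3+\frac{\alpha_1}{12}G\cdot X-\frac{\alpha_1}4X(A,A)+\frac r2Q_4\Big].
\label{ct4}
\end{align}
In Appendix A we reduce eq.~(\ref{Q4}) to
\begin{align}
Q_4\doteq{}&\frac14\Big(R_{ij}R^{ij}-\frac13R^2\Big)+\frac{c_2^2}{24}\big(e_2^2-2e_1e_3-e_4\big)+(\alpha_4-c_1c_3)e_4\nonumber\\
&+\Big(c_1^2-\frac{c_2}2\Big)I_2+c_1^2\Big(W^{ikjl}X_{ij}X_{kl}-\frac12\hat C_{kij}\hat C^{kij}\Big),
\label{an4}
\end{align}
where $\hat C$ is the trace-free part of $C$.

\item $d=5$. Equations (\ref{Sct}), (\ref{Q3}) and (\ref{Q4}) give all power counterterms. If $\alpha_1=0$, then $\cP_{(1)}=0$ and $\cP_{(3)}=-\alpha_3T_3/4$. Adding $2\langle\cP_{(2)},\cP_{(3)}\rangle$ and $\cF_{(5)}$ from eq.~(\ref{F}), we also obtain the logarithmic term:
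\begin{equation}
Q_5=\alpha_5e_5-\frac{\alpha_3}2I_3+\frac{\alpha_2\alpha_3}{12}\langle T_2,T_3\rangle .
\label{an5}
\end{equation}

\item $d\geq5$ and $p\geq d-2$. Terms quadratic in the couplings have weight at least $2d-4>d$ and drop out. For $p=d-2$, the only mixed terms are $2\langle\cP_{(2)},-\alpha_pT_p/4\rangle$ and $\cF_{(d)}$. If $Q_k^{\rm E}$ denotes the result for Einstein gravity, then
\begin{equation}
Q_k=Q_k^{\rm E}+\alpha_ke_k\quad(k<d),\qquad
Q_d=Q_d^{\rm E}+\alpha_de_d-\frac{\alpha_{d-2}}2I_{d-2}.
\label{and}
\end{equation}
\end{itemize}

\subsection{Conformal anomaly}

The Weyl invariance proved in Section 2.4 gives a nontrivial check of these formulas. Under $\gamma\to e^{2\sigma}\gamma$, the inhomogeneous parts of the infinitesimal transformations are
\begin{equation}
\delta\cS_{ij}=-\nabla_i\nabla_j\sigma,\qquad
\delta\tau_n=-n(d-n)XT_{n-1}\partial\sigma,\qquad
\delta A=-\Pi\,\partial\sigma,
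\label{Weyl}
\end{equation}
where $\Pi$ projects onto the image of $X$; see Appendix B. The leading shift thus acts as a Weyl connection along the broken directions. Using $\Pi\tau_n=\tau_n$, we find
\begin{equation}
\delta I_n=-T_n^{ij}\nabla_i\nabla_j\sigma-\tau_n\cdot\partial\sigma+n(n+2-d)(XT_{n-1})(A,\partial\sigma).
\end{equation}
This is a total derivative when $d=n+2$. The tensor $\hat C$ is Weyl covariant. Hence each of the expressions (\ref{an3}), (\ref{an4}), (\ref{an5}) and (\ref{and}) has an invariant integral. In contrast, the integral of the term $G\cdot X$ found in \cite{CWP} for $d=3$ varies by $-2\int\sqrt\gamma\,X(A,\partial\sigma)$.

One might suspect that the shift cancels the odd-dimensional anomaly altogether. It does not. Take $q=d-1$ and
\begin{equation}
\gamma=\big(dt+\theta_a(t,x)\,dx^a\big)^2+f_{ab}\,dx^adx^b,
\label{example}
\end{equation}
so that $X=\Pi$. The unit vector $u=\partial_t$ has no shear or expansion. Thus $\nabla_iu_j=u_i\acc_j+\Omega_{ij}$, with acceleration $\acc$ and vorticity $\Omega$. The Newton tensors are $T_n=e_n\,uu+(e_n-\ell_n)\Pi$, where $\ell_n=n(d-2)!/(d-1-n)!$. It follows that
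\begin{equation}
nXT_{n-1}=\ell_n\Pi,\qquad \tau_n=\ell_n\acc,\qquad A=\frac{\acc}{d-p}.
\label{Aacc}
\end{equation}
For $p=d-2$ we have $\cS\cdot T_p=(d-2)!\,R_{ij}u^iu^j\doteq(d-2)!\,\Omega_{ij}\Omega^{ij}$. When $d$ is odd, $Q_d^{\rm E}=e_d=0$, and so
\begin{equation}
\int_\Sigma\sqrt\gamma\,Q_d=-\frac{(d-2)!}2\,\alpha_{d-2}\int_\Sigma\sqrt\gamma\,\Big(\Omega_{ij}\Omega^{ij}+\frac{d-2}4\,\acc_i\acc^i\Big).
\end{equation}
This is nonzero unless $u$ is covariantly constant. The Weyl variation of a finite local counterterm integrates to zero, so the anomaly cannot be removed by a change of scheme. Massive gravity therefore has a nontrivial anomaly in every odd dimension $d\geq3$.

A special case of $I_n$ is already known. For $q=p=d-2$, the tensor $T_p$ is $e_p$ times the projector onto the two-dimensional surfaces of constant $x^a$, and $2A$ is their mean curvature vector. Then $I_p/e_p$ is the tangential trace of $\cS$ plus $A^2$. This is the Graham-Witten anomaly density of these surfaces \cite{GW}, as expected because $\sqrt g\,e_q$ describes smeared minimal branes.

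\subsection{Renormalized action}

We finish with two checks that do not use the HJ equation. Take $q=d-1$, $f_{ab}=\delta_{ab}$ and $d=3,4$. The black brane \cite{Vegh,CHPZ} is
\begin{gather}
ds^2=\frac{dz^2}{z^2F^2}+z^2F^2dt^2+z^2dx^adx^a,\\
F^2=1+2c_1y+\alpha_2y^2+(d-2)\alpha_3y^3-m_0y^d,\qquad y=1/z .
\end{gather}
The radial coordinate obeys $dr=dz/(zF)$, and we normalize it by $ye^r\to1$.

\subsubsection{Background level}

With the flat boundary metric, $A=0$ and our counterterms agree with those of \cite{CWP}. The same solution can be described in the frame $\bar\gamma=e^{2\sigma}\delta$, for any smooth function $\sigma$ on $\Sigma$. Indeed, $y^2g$ is smooth at $y=0$ and $|dy|=1$ there. By Lemma 2.1 of \cite{Graham}, each boundary metric in the conformal class then determines a smooth defining function $e^{-r}$ with unit lapse near the boundary. Keeping the coordinates $x^i$, we obtain an exact solution that obeys (\ref{AC}) and has $A=-\Pi\,\partial\sigma$. This construction applies to the black brane in any dimension.

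The on-shell bulk Lagrangian is a combination of $z^{d-1-n}$ with $0\leq n\leq d-1$, so its integral contains no logarithm. The cutoff surface, the boundary term and the power counterterms have expansions in powers of $e^{-r}$. There is therefore no logarithmic divergence to cancel in any frame. Our result agrees with this, since $\int\sqrt\gamma\,Q_d$ is Weyl invariant and vanishes in the flat frame. For $d=3$, a direct evaluation gives
\begin{equation}
\int_\Sigma\sqrt{\bar\gamma}\,G\cdot X=\int_\Sigma d^3x\,\partial_a\sigma\,\partial_a\sigma=\int_\Sigma\sqrt{\bar\gamma}\,X(A,A).
\end{equation}
The GNC counterterms contain only the first integral and would introduce a spurious divergence. The shift term cancels it.

\subsubsection{Perturbation level}

We perturb the black brane by replacing $dx\to dx+B_t\,dt+B_z\,dz$ for one spatial direction, with $B_t$ and $B_z$ functions of $(t,z)$. Kaluza-Klein reduction along $x$ gives the quadratic action
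\begin{gather}
S^{(2)}=\frac1{4\kappa^2}\int d^dx\,dz\;z^{d+1}\Big[(B_t'-\partial_tB_z)^2-\mu\Big(\frac{B_t^2}{z^2F^2}+z^2F^2B_z^2\Big)\Big],\\
\mu=\alpha_1y+2(d-2)\alpha_2y^2+3(d-2)(d-3)\alpha_3y^3 .
\end{gather}
With $\Phi=z^{d+1}(B_t'-\partial_tB_z)$, the field equations are
\begin{equation}
\Phi'=-\frac{z^{d-1}\mu}{F^2}B_t,\qquad \partial_t\Phi=z^{d+3}\mu F^2B_z .
\label{eom}
\end{equation}
For a mode of Euclidean frequency $\omega$, define
\begin{equation}
\beta=\frac{B_t}F,\qquad w=\frac{\omega y}F,\qquad \zeta=\frac{F\Phi}{z^dB_t}.
\end{equation}
The on-shell action reduces to the boundary term $\frac1{4\kappa^2}\int\sqrt\gamma\,\zeta|\beta|^2$. Eliminating $B_z$ from eq.~(\ref{eom}) gives the Riccati equation
\begin{equation}
\dot\zeta+(dF+y\partial_yF)\,\zeta+\mu+\Big(1-\frac{w^2}\mu\Big)\zeta^2=0,
\label{Ric}
\end{equation}
where $\dot y=-Fy$ and $\dot w=-(F-y\partial_yF)w$.

We solve it in powers of $y$ and $w$. We need $F=1+c_1y+\frac12c_2y^2+\cdots$, where the next term is $c_3y^3$ for $d=4$. The result is
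\begin{align}
d=3:\quad\zeta_{\rm loc}&=-2c_1y-2c_2y^2+c_1r\,w^2y,
\label{z3}\\
d=4:\quad\zeta_{\rm loc}&=-2c_1y-2c_2y^2-6c_3y^3+\tfrac23c_1w^2y+\chi\,r\,w^2y^2,
\label{z4}
\end{align}
with
\begin{equation}
\chi=\tfrac49(2c_2-c_1^2)\quad(p=1),\qquad \chi=\alpha_2\quad(p=2),\qquad \chi=0\quad(p=3).
\label{chi}
\end{equation}
The frequency-dependent terms are sourced by $w^2\zeta^2/\mu$. For $p=1$, for example,
\begin{equation}
\frac{\zeta^2}\mu=\frac{2c_1}{d-1}\,y+\Big[\frac{4c_2}{d-1}-\frac{2(d-2)\alpha_2}{(d-1)^2}\Big]y^2+\cdots .
\end{equation}
Substituting $\zeta_{\rm loc}$ into eq.~(\ref{Ric}) leaves a remainder $\cO(ry^{d+1})$. If $B_t$ tends to a nonzero source, eq.~(\ref{eom}) gives $\zeta=\cO(y^p)$. The difference $\eta=\zeta-\zeta_{\rm loc}$ then obeys $\dot\eta+(d+\cO(y))\eta=\cO(ry^{d+1})$, so $z^d\eta$ converges. The divergences are thus cancelled if the part of $4U$ quadratic in $\beta$ equals $\zeta_{\rm loc}|\beta|^2$.

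To evaluate $U$, note that the induced metric is flat. One eigenvalue of $X$ is $y\sqrt{1+\beta^2}$ and the other nonzero ones are $y$. Hence $e_n$ changes by $\frac12\ell_ny^n\beta^2$. To first order, $X=y\Pi$ and $\nabla_iu_j=u_i\acc_j$, with $|\acc|^2=w^2|\beta|^2$. Equation (\ref{Aacc}) gives $A=\acc/(d-p)$.

\begin{itemize}
\item $d=3$. The power counterterms in eq.~(\ref{ct3}) give $-2c_1y-2c_2y^2$. The anomaly is $Q_3=-\frac12c_1y\,\acc^2$, and $4U_{(3)}=-2rQ_3$ gives the last term of eq.~(\ref{z3}).

\item $d=4$. The terms with $e_1$, $e_2$, $e_3$ and $X(A,A)$ in eq.~(\ref{ct4}) give the first four terms of eq.~(\ref{z4}). In the anomaly, $e_2^2-2e_1e_3$ is $\cO(\beta^4)$, while
\begin{equation}
\hat C_{kij}\hat C^{kij}=\frac43\,y^2\acc^2,\qquad I_2=\frac{4(3-p)}{(4-p)^2}\,y^2\acc^2 .
\end{equation}
Equation (\ref{an4}) then gives $-2Q_4=\chi\,y^2\acc^2$ in all three cases of eq.~(\ref{chi}).
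\end{itemize}

The quadratic action is therefore finite for all couplings. Every frequency-dependent term in eqs.~(\ref{z3}) and (\ref{z4}) is missed by the GNC counterterms.

Equation (\ref{chi}) also shows that the four-dimensional anomaly is discontinuous at $\alpha_1=0$. As $\alpha_1\to0$, the coefficient $\chi$ tends to $\frac89\alpha_2$ rather than $\alpha_2$. Any nonzero $\alpha_1$ dominates $M_{ab}$ close enough to the boundary, so this limit does not commute with $r\to\infty$.

\section{Conclusion}

The shift vector of holographic massive gravity is determined algebraically by the divergence of the radial momentum. Eliminating it adds one term to the CPHJ equation. We have shown that the resulting recursion gives counterterms that renormalize the action and the stress tensor of every solution obeying (\ref{AC}), in any dimension and for any rank of the reference metric. The counterterms derived in Gauss normal coordinates are complete when $p=d-1$. Otherwise they leave the divergence (\ref{GNCdiv}). The same term restores the Weyl invariance of the integrated anomaly, which can be nonzero in every odd dimension.

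We have evaluated the recursion through weight four in general. This completes the cases $d\leq4$. The logarithmic term for $d=5$ with $\alpha_1\neq0$, and the higher orders for generic couplings in $d\geq6$, are fixed by eq.~(\ref{Q}) but have not been written out. Our analysis is local to the boundary. It does not address the existence of regular interior solutions for given boundary data, or their stability. With the complete counterterms, the momentum correlators of the models with $\alpha_1\neq0$ can now be computed together with their contact terms.

\appendix

\section{The details of computation}

Here we derive eqs.~(\ref{Q4}) and (\ref{an4}). Let $\delta$ denote the variation $\delta\gamma_{ij}=2X_{ij}$. By eq.~(\ref{contr}) and the definition of $\cP_{(3)}$,
\begin{equation}
\int\sqrt\gamma\;2\langle\cP_{(1)},\cP_{(3)}\rangle=2c_1\int\sqrt\gamma\,X\cdot\cP_{(3)}=-\frac{c_1}{d-3}\,\delta\int\sqrt\gamma\,Q_3 .
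\label{P1P3}
\end{equation}
Only $p=1$ matters, since otherwise $c_1=0$. For the metric $\gamma(1+\varepsilon X)^2$, the square root is exactly $X(1+\varepsilon X)^{-1}$. Therefore
\begin{equation}
\delta X^i{}_j=-(X^2)^i{}_j,\quad \delta X_{ij}=(X^2)_{ij},\quad \delta X^{ij}=-3(X^2)^{ij},\quad \delta\sqrt\gamma=e_1\sqrt\gamma .
\end{equation}
We vary the three terms of $Q_3$ in turn, writing $[X^2]=\tr X^2$.

\begin{itemize}
\item $e_3$. We have $\delta(\sqrt\gamma\,e_3)=\sqrt\gamma\,X\cdot T_3=\sqrt\gamma\,e_4$.

\item $G\cdot X$. Write it as $R_{ij}Z^{ij}$, with $Z=X-\frac12e_1\gamma$. The variations are
\begin{align}
\delta Z^{ij}&=-3(X^2)^{ij}+\tfrac12[X^2]\gamma^{ij}+e_1X^{ij},\\
\delta R_{ij}&=2\nabla^k\nabla_{(i}X_{j)k}-\Box X_{ij}-\nabla_i\nabla_je_1 .
\end{align}
Integrating by parts and then commuting two derivatives gives
\begin{align}
Z^{ij}\delta R_{ij}&\doteq\tfrac12C_{kij}C^{kij}-\tau_1\cdot\tau_1+\nabla_iX^{ij}\nabla^kX_{kj}-\nabla^kX^{ij}\nabla_iX_{jk}\nonumber\\
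&\doteq\tfrac12C_{kij}C^{kij}-\tau_1\cdot\tau_1+R_{ij}(X^2)^{ij}-R^{ikjl}X_{ij}X_{kl}.
\end{align}
Adding $e_1\,G\cdot X+R_{ij}\delta Z^{ij}$, we obtain $\delta(\sqrt\gamma\,G\cdot X)\doteq\sqrt\gamma\,\cD$, with $\cD$ given by eq.~(\ref{D}).

\item $X(A,A)$. It is the stationary value of $\frac2{d-1}A^i(\tau_1)_i-X_{ij}A^iA^j$ with respect to $A^i$, so $A^i$ may be held fixed. We need
\begin{align}
\delta(\tau_1)_i&=\nabla_j\delta(T_1)^j{}_i+(T_1)^j{}_i\nabla_je_1-T_1^{jk}\nabla_iX_{jk}\nonumber\\
&=\nabla_j(X^2)^j{}_i-\tfrac12\nabla_i[X^2]-X^j{}_i\nabla_je_1
=\tfrac12(\tau_2)_i-e_1(\tau_1)_i .
\end{align}
Using $\tau_1=(d-1)XA$, we find
\begin{equation}
\delta\big(\sqrt\gamma\,X(A,A)\big)=\sqrt\gamma\,\Big[\frac{A\cdot\tau_2}{d-1}-(e_1X+X^2)(A,A)\Big].
\end{equation}
\end{itemize}

Inserting these into eq.~(\ref{P1P3}) and adding $\alpha_4e_4+\langle\cP_{(2)},\cP_{(2)}\rangle+\cF_{(4)}$ gives eq.~(\ref{Q4}).

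Now set $d=4$. The trace of $C$ is $\gamma^{ij}C_{kij}=(\tau_1)_k$, so
\begin{equation}
\hat C_{kij}=C_{kij}-\tfrac13\big[(\tau_1)_k\gamma_{ij}-(\tau_1)_i\gamma_{kj}\big],\qquad
C^2=\hat C^2+\tfrac23\,\tau_1\cdot\tau_1 .
\end{equation}
The curvature decomposes as
\begin{equation}
R^{ikjl}X_{ij}X_{kl}=W^{ikjl}X_{ij}X_{kl}+e_2\tr\cS-\cS\cdot T_2,\qquad R_{ij}=2\cS_{ij}+\gamma_{ij}\tr\cS .
\end{equation}
With $\tau_1=3XA$ for $p=1$, these relations give
\begin{equation}
\cD=\tfrac12\hat C^2-6X^2(A,A)-W^{ikjl}X_{ij}X_{kl}-\cS\cdot T_2 .
\end{equation}
From eqs.~(\ref{contr}) and (\ref{traces}) we also have
\begin{equation}
\langle\cP_{(2)},\cP_{(2)}\rangle=\frac14\Big(R_{ij}R^{ij}-\frac13R^2\Big)-\frac{c_2}2\,\cS\cdot T_2+\frac{c_2^2}{24}\big(e_2^2-2e_1e_3-e_4\big).
\end{equation}
In eq.~(\ref{Q4}), the terms quadratic in $A$ now combine into $(c_2-2c_1^2)(XT_1)(A,A)$. Both $\cS\cdot T_2$ and $A\cdot\tau_2$ have the coefficient $c_1^2-c_2/2$. Together they form $(c_1^2-c_2/2)I_2$, and eq.~(\ref{an4}) follows.

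\section{Some basic formulas}

The nonzero eigenvalues of $X^2$ are those of the positive $q\times q$ matrix $\gamma^{ac}f_{cb}$. Since the rank is constant, $X$ and its inverse on the image depend smoothly on $\gamma$. Variations of traces for a degenerate reference metric were studied in \cite{CPZ}.

In an orthonormal eigenbasis, a variation of the metric gives $\delta e_n=-\frac12\sum_a\lambda_a(\partial e_n/\partial\lambda_a)\,\delta\gamma_{aa}$. The recursion defining $T_n$ shows that the eigenvalues of $nXT_{n-1}$ are $\lambda_a\,\partial e_n/\partial\lambda_a$. Hence
\begin{equation}
\delta(\sqrt\gamma\,e_n)=\tfrac12\sqrt\gamma\,T_n^{ij}\delta\gamma_{ij},\qquad M_{(n)}=\tfrac n2\alpha_nXT_{n-1}.
\end{equation}
Invariance of $\int\sqrt\gamma\,e_n$ under vertical diffeomorphisms gives $\Pi\tau_n=\tau_n$. Homogeneity of $e_n$ and the recursion give
\begin{equation}
\tr T_n=(d-n)e_n,\qquad X\cdot T_n=e_{n+1},\qquad X^2\cdot T_2=\tfrac13(e_1e_3-e_4).
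\label{traces}
\end{equation}

Under $\gamma\to e^{2\sigma}\gamma$, the mixed components of $T_n$ are multiplied by $e^{-n\sigma}$. Therefore
\begin{equation}
\tau_n\to e^{-n\sigma}\big[\tau_n+(d-n)T_n\partial\sigma-\tr T_n\,\partial\sigma\big]
=e^{-n\sigma}\big[\tau_n-n(d-n)XT_{n-1}\partial\sigma\big].
\end{equation}
Setting $n=p$ and using eq.~(\ref{A}), we get $A_i\to A_i-\Pi_i{}^j\partial_j\sigma$. This establishes eq.~(\ref{Weyl}). Finally, $X_{ij}\to e^\sigma X_{ij}$ implies
\begin{equation}
C_{kij}\to e^\sigma\big[C_{kij}+\gamma_{kj}X_i{}^l\partial_l\sigma-\gamma_{ij}X_k{}^l\partial_l\sigma\big].
\end{equation}
The inhomogeneous part is a pure trace, so $\hat C$ is Weyl covariant.

\end{document}
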